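\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mP}{\mathcal P}
\newcommand{\hdim}{\dim_H}
\newcommand{\lhdim}{\underline{\dim}_H\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Prep}{PrePer}

\title{Too few time-delay measurements: a short Fourier-analytic proof}
\author{Claude}
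\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bara\'nski, Gutman and \'Spiewak proved that an ergodic Lipschitz system cannot be almost surely reconstructed or predicted from $k$ time-delayed measurements of a prevalent observable if $k$ is less than the Hausdorff dimension of the measure. They also bounded the probability of a prediction error from below. We give a short proof of these results in their full generality, which includes non-invariant measures. If the next measurement is a function of the preceding $k$, then by Plancherel's theorem the Fourier transform of their joint distribution has the same $L^2$ norm on all hyperplanes of a parallel family. After a Gaussian polynomial is added to the observable, these norms decay on average. The same computation gives the dimension bounds for conditional measures on which the original proof was based.
\end{abstract}

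\maketitle

\section{Introduction}

\subsection{Time-delayed measurements}

Suppose that a system evolves under a map $T\colon X\to X$, and that at each step we can record only the value of one function $h\colon X\to\R$, the \emph{observable}. Grouping $k$ consecutive records gives the \emph{$k$-delay coordinate map}
\[
\phi_h=\phi_{h,k}\colon X\to\R^k,\qquad \phi_h(x)=(h(x),h(Tx),\ldots,h(T^{k-1}x)).
\]
One asks whether $\phi_h(x)$ identifies the state $x$ (reconstruction), or at least the next record $h(T^kx)$ (prediction). By the theorems of Takens \cite{T81} and of Sauer, Yorke and Casdagli \cite{SYC91}, under conditions on periodic points, a typical observable permits both once $k$ exceeds twice the dimension of $X$.

\subsection{The probabilistic setting}

Throughout the paper, $X\subset\R^N$ is compact, $T\colon X\to X$ is Lipschitz, $\mu$ is a Borel probability measure on $X$, and $k\ge1$ is an integer. Observables are Lipschitz functions on $X$.

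\begin{defn}
The map $\phi_h$ \emph{determines} a function $g\colon X\to\R$ if there is a Borel set of full $\mu$-measure on which $\phi_h(x)=\phi_h(x')$ implies $g(x)=g(x')$. The observable $h$ is \emph{almost surely $k$-predictable} if $\phi_h$ determines $h\circ T^k$, or equivalently all coordinates of $\phi_h\circ T$. The map $\phi_h$ is \emph{almost surely injective} if it is injective on some Borel set of full measure. In that case it determines every function.
\end{defn}

Schroer, Sauer, Ott and Yorke \cite{SSOY98} proposed that half as many measurements suffice when null sets are ignored. This was confirmed in \cite{BGS20,BGS22,BGSPredict}. In particular, a prevalent observable is almost surely $k$-predictable when $k>\hdim\mu$. In \cite{SSOY98} the quality of a prediction at resolution $\eps>0$ is measured by
\[
\sigma_{h,\eps}(y)=\bigg(\frac1{\mu(A)}\int_A\Big\|\phi_h\circ T-\frac1{\mu(A)}\int_A\phi_h\circ T\,d\mu\Big\|^2d\mu\bigg)^{1/2},\qquad A=\phi_h^{-1}(B(y,\eps)),
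\]
for $y$ in the support of the push-forward $\phi_h\mu$. It is conjectured there that, for natural measures and $k$ below the information dimension, this error exceeds a fixed level with probability bounded away from zero.

\subsection{The main theorem}

Let $\Per_p(T)$ be the set of fixed points of $T^p$, and let $\Prep_k(T)$ be the set of $x$ with $T^kx\in\{x,Tx,\ldots,T^{k-1}x\}$. Thus $x\notin\Prep_k(T)$ exactly when $x,Tx,\ldots,T^kx$ are distinct. Our purpose is to give a short proof of the following result of Bara\'nski, Gutman and \'Spiewak. Prevalence and dimensions are defined in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorems~1.7 and~1.14]{BGS}}]\label{thm:main}
\leavevmode
\begin{enumerate}[$($a$)$]
\item If $k<\hdim T^{k-1}\mu$, then for a prevalent observable $h$ the map $\phi_h$ is not almost surely injective.
\item If $k<\hdim T^k(\mu|_{X\setminus\Prep_k(T)})$, then a prevalent observable $h$ is not almost surely $k$-predictable, and admits $C,\delta_0,\eps_0>0$ such that
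\begin{equation}\label{eq:error}
\mu(\{x:\sigma_{h,\eps}(\phi_h(x))>\delta\})\ge C\qquad\text{for all }0<\delta<\delta_0,\ 0<\eps<\eps_0.
\end{equation}
\end{enumerate}
If $\mu$ is $T$-invariant or $T$ is bi-Lipschitz onto its image, it is enough to assume $k<\hdim\mu$ in $(a)$ and $k<\hdim\mu|_{X\setminus\Pi}$ in $(b)$, where $\Pi=\bigcup_{p=1}^k\Per_p(T)$. If $\mu$ is invariant and ergodic, $k<\hdim\mu$ is enough in $(b)$ as well.
\end{thm}

\subsection{Dimension of conditional measures}

By the disintegration theorem,
\[
\mu=\int\mu_{h,y}\,d(\phi_h\mu)(y)
\]
for an almost everywhere unique Borel family of probability measures $\mu_{h,y}$ carried by the fibres $\phi_h^{-1}(y)$. In \cite{BGS}, Theorem~\ref{thm:main} is deduced from the following estimates. We do not need them for that purpose, but our argument proves them too.

\begin{thm}[{\cite[Theorems~1.21 and~1.22]{BGS}}]\label{thm:cond}
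For a prevalent observable $h$ and every $\eps>0$, in each of the pairs below the first inequality holds for $\phi_h\mu$-almost every $y$, and the second holds on a set of positive $\phi_h\mu$-measure.
\begin{enumerate}[$($a$)$]
\item Without further assumptions,
\begin{align*}
\lhdim T^{k-1}(\mu_{h,y})&\ge\lhdim T^{k-1}\mu-k,\\
\hdim T^{k-1}(\mu_{h,y})&\ge\hdim T^{k-1}\mu-k-\eps.
\end{align*}
\item If $\mu(\Prep_k(T))=0$, then
\begin{align*}
\lhdim(\phi_h\circ T)(\mu_{h,y})&\ge\min\{1,\lhdim T^k\mu-k\},\\
\hdim(\phi_h\circ T)(\mu_{h,y})&\ge\min\{1,\hdim T^k\mu-k-\eps\}.
\end{align*}
\end{enumerate}
\end{thm}

\subsection{Note on the proofs}

Let $\nu$ be the joint distribution of $\phi_h$ and $h\circ T^k$ on a suitable piece of $X$. If $h$ is almost surely predictable, then $\nu$ lies on the graph of a function $S\colon\R^k\to\R$. Its Fourier transform $\widehat\nu(\cdot,t)$ is then the transform of a fixed measure multiplied by $e^{itS}$, so $\|\widehat\nu(\cdot,t)\|_{L^2(\R^k)}$ does not depend on $t$. On the other hand, adding a Gaussian polynomial to $h$ gives $\E|\widehat\nu(\zeta)|^2\le C\|\zeta\|^{-s}$ for some $s>k$, so the squared norm has mean $O(|t|^{k-s})$. This contradiction is the core of the proof.

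The only earlier proof known to us is that of \cite{BGS}, which adapts the slicing theorem of \cite{JM98}. It first shows that $\phi_h\mu$ is absolutely continuous and compares conditional measures with geometric slices. It then bounds the energies of the slices, using volume estimates and singular values of one matrix restricted to the kernel of another. None of these steps is needed here, and no projection or slicing theorem is quoted. Pre-periodic points, which require a separate reduction in \cite{BGS}, are handled by taking Fourier transforms on a subspace.

The ingredients have earlier sources. Averaging a squared Fourier transform over a parameter is Kaufman's method for Marstrand's projection theorem \cite{Kau68}, and its Gaussian form is familiar from Berman \cite{Ber69} and Kahane \cite{Kah85}. The integral $J$ of Section~\ref{sec:fourier} was used by Orponen \cite{Orp14} to bound the energies of slices of planar measures. From his inequality, Fraser, Orponen and Sahlsten \cite{FOS14} deduced that graphs have Fourier dimension at most one. This is the closest precedent for Lemma~\ref{lem:graph}, where Plancherel's theorem takes the place of slicing. Lemmas~\ref{lem:decomp} and~\ref{lem:lagrange} are versions of the localization and interpolation arguments of Sauer and Yorke \cite{SY97} in the form used in \cite{BGS}, and we prove both. A related joint estimate in $\R^{k+1}$, for volumes of preimages of boxes, appears in \'Spiewak's recent study of the false nearest neighbours algorithm \cite{Spi26}.

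\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and lists the standard facts we use. Section~\ref{sec:fourier} introduces an integral $J(h,g)$ which is infinite whenever $\phi_h$ determines $g$. Section~\ref{sec:tools} shows that it is typically finite for the relevant functions $g$. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Prevalence}

Let $\mP$ be the space of real polynomials on $\R^N$ of degree at most $d$, with the Euclidean norm of the vector of coefficients. Here $d\ge2k+1$ is fixed; for part (a) of either theorem, $d\ge2k-1$ is enough. A property holds for a \emph{prevalent} observable if it holds on a Borel set $\mathcal S\subset\Lip(X)$ such that, for every $h\in\Lip(X)$, we have $h+P\in\mathcal S$ for Lebesgue-almost every $P\in\mP$. This is prevalence in the sense of \cite{HSY92}, with the same polynomial probe as in \cite{BGS}. It is preserved by countable intersections.

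We write $\gamma$ for the standard Gaussian measure on $\mP$ or on $\R^N$. It has the same null sets as Lebesgue measure. Under $\gamma$, a linear functional $L$ is a Gaussian variable with standard deviation $\|L\|$. Every Gaussian variable $\Delta$ satisfies $|\E e^{i\Delta}|=e^{-\operatorname{Var}(\Delta)/2}$.

\subsection{Dimensions}

Let $\lambda$ be a finite, compactly supported Borel measure on a Euclidean space. Its upper and lower Hausdorff dimensions are
\[
\hdim\lambda=\inf\{\hdim E:\lambda(E^c)=0\},\qquad \lhdim\lambda=\inf\{\hdim E:\lambda(E)>0\},
\]
where $E$ runs over Borel sets. They equal, respectively, the essential supremum and the essential infimum of the lower local dimension $\underline d(\lambda,z)=\liminf_{r\to0}\log\lambda(B(z,r))/\log r$, see \cite[Propositions~10.2--10.3]{Fal97}. We write
\[
\widehat\lambda(\xi)=\int e^{i\langle\xi,z\rangle}d\lambda(z),\qquad \mE_\tau(\lambda)=\iint\|z-w\|^{-\tau}d\lambda(z)\,d\lambda(w).
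\]
Two more facts are needed only for Theorem~\ref{thm:cond}. If $\mE_\tau(\lambda)<\infty$, then $\lambda$ vanishes on Borel sets of Hausdorff dimension less than $\tau$ \cite[Theorem~8.7]{Mat95}. For $\lambda$ on $\R$ and $0<\tau<1$, there is $c_\tau>0$ such that \cite[Lemma~12.12]{Mat95}
\begin{equation}\label{eq:energy}
\int_\R|\widehat\lambda(t)|^2|t|^{\tau-1}dt=c_\tau\,\mE_\tau(\lambda).
\end{equation}

\section{Fourier integrals and injectivity/predictability properties}\label{sec:fourier}

For a Borel set $F\subset X$ and an integer $\ell\ge0$, let
\[
V_\ell(F)=\{(v_0,\ldots,v_\ell)\in\R^{\ell+1}: v_j=v_n\text{ whenever }T^j=T^n\text{ on }F\}.
\]
The subspace $V=V_{k-1}(F)$ of $\R^k$ contains $\phi_h(F)$ for every $h$. In the absence of pre-periodic points it is all of $\R^k$. Given $F$ and $\tau>0$, define for an observable $h$ and a continuous function $g\colon X\to\R$
\[
\Lambda_{h,g}(\xi,t)=\int_Fe^{i\langle\xi,\phi_h\rangle+itg}\,d\mu,\qquad
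J(h,g)=\int_\R\int_V|\Lambda_{h,g}(\xi,t)|^2\,d\xi\;|t|^{\tau-1}dt,
\]
where $d\xi$ is Lebesgue measure on $V$. We use Plancherel's theorem in the following form, with the convention $0\cdot\infty=0$.

\begin{lem}\label{lem:plancherel}
For every finite Borel measure $m$ on $V$ there is a Borel function $f\colon V\to(0,\infty]$ such that
\[
\int_V|\widehat{u\,m}(\xi)|^2\,d\xi=\int_V|u|^2f\,dm\qquad\text{for all bounded Borel }u\colon V\to\mathbb C.
\]
\end{lem}

\begin{proof}
Write $m=\rho\,dy+m_s$, with $m_s$ carried by a Borel set $Z$ of Lebesgue measure zero. Put $f=(2\pi)^{\dim V}\rho$ on $\{\rho>0\}\setminus Z$ and $f=\infty$ elsewhere. A finite complex measure has its Fourier transform in $L^2$ if and only if it has a density in $L^2$. Hence both sides are infinite unless $u=0$ holds $m_s$-almost everywhere. In the latter case both equal $(2\pi)^{\dim V}\int|u|^2\rho^2\,dy$.
\end{proof}

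\begin{lem}\label{lem:graph}
If $\mu(F)>0$ and $\phi_h$ determines $g$, then $J(h,g)=\infty$.
\end{lem}

\begin{proof}
By inner regularity, $g=S\circ\phi_h$ on a full-measure union of compact sets $K_1,K_2,\ldots$, for some function $S$ on $\bigcup_n\phi_h(K_n)$. Over each $\phi_h(K_n)$ the graph of $S$ is compact, so $S$ is continuous there. Extended by zero, $S$ is therefore Borel. For $m=\phi_h(\mu|_F)$, the function $\Lambda_{h,g}(\cdot,t)$ is the Fourier transform of $e^{itS}m$. By Lemma~\ref{lem:plancherel},
\[
\int_V|\Lambda_{h,g}(\xi,t)|^2\,d\xi=\int_Vf\,dm\in(0,\infty]\qquad\text{for every }t.
\]
Since $\int_\R|t|^{\tau-1}dt=\infty$, the claim follows.
\end{proof}

The error bound follows from non-predictability by identifying the limit of $\sigma_{h,\eps}^2$ with a conditional variance, as in \cite[Lemma~3.2]{BGS22}.

\begin{lem}\label{lem:error}
If $h$ is not almost surely $k$-predictable, then \eqref{eq:error} holds for some $C,\delta_0,\eps_0>0$.
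\end{lem}

\begin{proof}
Let $G=\phi_h\circ T$, and let $a\circ\phi_h$ and $b\circ\phi_h$ be the conditional expectations of $G$ and $\|G\|^2$ given $\phi_h$. Then $\sigma_{h,\eps}(y)^2=b_\eps(y)-\|a_\eps(y)\|^2$, where $a_\eps(y)$ and $b_\eps(y)$ are the $\phi_h\mu$-averages of $a$ and $b$ over $B(y,\eps)$. By the Lebesgue--Besicovitch differentiation theorem \cite[Corollary~2.14]{Mat95}, these averages tend to $a(y)$ and $b(y)$ for $\phi_h\mu$-almost every $y$. So $\sigma_{h,\eps}\to\sigma_h:=(b-\|a\|^2)^{1/2}$ almost everywhere as $\eps\to0$. Since $h$ is not almost surely predictable,
\[
\int\sigma_h^2\,d(\phi_h\mu)=\int\|G-a\circ\phi_h\|^2d\mu>0.
\]
Choose $\delta_0>0$ with $2C:=\mu(\{\sigma_h\circ\phi_h>\delta_0\})>0$. Fatou's lemma gives $\mu(\{\sigma_{h,\eps}\circ\phi_h>\delta_0\})\ge C$ for all small $\eps$.
\end{proof}

\section{Technical tools}\label{sec:tools}

\subsection{Regular sets}

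\begin{defn}\label{defn:regular}
Let $\ell\ge0$ be an integer and $s>0$. A Borel set $F\subset X$ of positive measure is \emph{$(\ell,s)$-regular} if
\begin{enumerate}[(i)]
\item for all $j,n\in\{0,\ldots,\ell\}$, either $T^j=T^n$ on $F$ or $\dist(T^jF,T^nF)>0$,
\item $\int_F\int_F\|T^\ell x-T^\ell y\|^{-s}\,d\mu(x)\,d\mu(y)<\infty$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:decomp}
Let $Y\subset X$ be a Borel set of positive measure, $\lambda=T^\ell(\mu|_Y)$ and $s>0$. There is a countable family of $(\ell,s)$-regular subsets of $Y$ whose union has positive measure if $s<\hdim\lambda$, and has full measure in $Y$ if $s<\lhdim\lambda$.
\end{lem}

\begin{proof}
Let $U(x)=\int_Y\|T^\ell x-T^\ell y\|^{-s}d\mu(y)$. Summing over dyadic annuli shows that $U(x)<\infty$ whenever $\underline d(\lambda,T^\ell x)>s$. So it is enough to cover almost all of $\{x\in Y:U(x)<\infty\}$. Split this set into countably many Borel pieces, on each of which $U$ is bounded and the set of pairs $j,n\le\ell$ with $T^jx=T^nx$ does not depend on $x$. Every Borel subset of a piece satisfies (ii). By continuity of $T$, each point of a piece has a relatively open neighbourhood satisfying (i). Countably many of these neighbourhoods cover the piece, and we keep those of positive measure.
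\end{proof}

\subsection{A Lagrange polynomial}

\begin{lem}\label{lem:lagrange}
Let $F$ be $(\ell,s)$-regular, with $2\ell+1\le d$. There is $c>0$ such that for all $x,y\in F$ and $\xi\in V_\ell(F)$, the linear functional
\[
L(P)=\sum_{n=0}^\ell\xi_n\big(P(T^nx)-P(T^ny)\big),\qquad P\in\mP,
\]
satisfies $\|L\|\ge c\,\|\xi\|\,\|T^\ell x-T^\ell y\|$.
\end{lem}

\begin{proof}
We may assume $T^\ell x\ne T^\ell y$. Choose $j$ with $|\xi_j|\ge\|\xi\|/\sqrt{\ell+1}$, and put
\[
a=T^jx,\qquad Z=\{T^nx,\,T^ny:0\le n\le\ell\}\setminus\{a\},\qquad
Q(z)=\prod_{b\in Z}\Big\langle z-b,\frac{a-b}{\|a-b\|}\Big\rangle.
\]
The polynomial $Q$ vanishes on $Z$. It has at most $2\ell+1$ affine factors, so $Q\in\mP$ and $\|Q\|$ is bounded in terms of $X$ and $\ell$.

Let $\eta\in(0,1]$ be a lower bound for the positive distances in Definition~\ref{defn:regular}(i). If $T^n=T^j$ on $F$, then $\xi_n=\xi_j$, $T^nx=a$ and $T^ny=T^jy\in Z$. For every other $n$, both $T^nx$ and $T^ny$ lie in $Z$, at distance at least $\eta$ from $a$. Hence $L(Q)$ is a positive integer multiple of $\xi_jQ(a)$, and
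\[
Q(a)=\prod_{b\in Z}\|a-b\|\ge\eta^{2\ell}\|T^jx-T^jy\|\ge\eta^{2\ell}\max\{1,\Lip(T)\}^{-\ell}\,\|T^\ell x-T^\ell y\|.
\]
The claim follows from $\|L\|\ge|L(Q)|/\|Q\|$.
\end{proof}

\subsection{Gaussian perturbations}

For $\beta\in\R^N$ let $g_\beta(x)=\langle\beta,T^{k-1}x\rangle$.

\begin{prop}\label{prop:finite}
Let $0<\tau<s-k$.
\begin{enumerate}[$($a$)$]
\item If $F$ is $(k-1,s)$-regular, then $\int_{\R^N}J(h,g_\beta)\,d\gamma(\beta)<\infty$ for a prevalent $h$.
\item If $F$ is $(k,s)$-regular and disjoint from $\Prep_k(T)$, then $J(h,h\circ T^k)<\infty$ for a prevalent $h$.
\end{enumerate}
\end{prop}

\begin{proof}
By Fatou's lemma both quantities are lower semi-continuous in $h$, so the sets where they are finite are Borel. Fix $h$, and let $P\in\mP$ and $\beta\in\R^N$ be independent standard Gaussian vectors. Put $\ell=k-1$, $g=g_\beta$ in case (a), and $\ell=k$, $g=(h+P)\circ T^k$ in case (b). It suffices to show that $\E J(h+P,g)<\infty$.

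For $\zeta=(\xi,t)\in V\times\R$ and $x,y\in F$, the variable
\[
\Delta=\langle\xi,\phi_{h+P}(x)-\phi_{h+P}(y)\rangle+t\,(g(x)-g(y))
\]
is Gaussian, with standard deviation at least $c\,\|\zeta\|\,\|T^\ell x-T^\ell y\|$ for some $c>0$ independent of $\zeta,x,y$. In case (b) this is Lemma~\ref{lem:lagrange} applied to $\zeta$, as $V_k(F)=\R^{k+1}$. In case (a) the lemma applies to the first summand, while the second is independent of it and has standard deviation $|t|\,\|T^\ell x-T^\ell y\|$. Since $e^{-r^2/2}\le C_s\min\{1,r^{-s}\}$ for $r\ge0$, Definition~\ref{defn:regular}(ii) gives
\begin{align*}
\E|\Lambda_{h+P,g}(\zeta)|^2&=\int_F\int_F\E e^{i\Delta}\,d\mu(x)\,d\mu(y)\\
&\le\int_F\int_Fe^{-c^2\|\zeta\|^2\|T^\ell x-T^\ell y\|^2/2}\,d\mu(x)\,d\mu(y)\le C\min\{1,\|\zeta\|^{-s}\}.
\end{align*}
Therefore
\[
\E J(h+P,g)\le C\int_{V\times\R}\min\{1,\|\zeta\|^{-s}\}\,|t|^{\tau-1}\,d\zeta .
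\]
In polar coordinates the last integral is seen to be finite, because $\tau>0$ and $\dim V+\tau<s$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cond}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

For (a), choose $k<s<\hdim T^{k-1}\mu$ and $0<\tau<s-k$. Lemma~\ref{lem:decomp} with $Y=X$ gives a $(k-1,s)$-regular set $F$. By Proposition~\ref{prop:finite}(a), a prevalent $h$ satisfies $J(h,g_\beta)<\infty$ for some $\beta$. By Lemma~\ref{lem:graph}, the map $\phi_h$ does not determine $g_\beta$, so it is not almost surely injective.

For (b), let $Y=X\setminus\Prep_k(T)$ and choose $k<s<\hdim T^k(\mu|_Y)$ and $0<\tau<s-k$. Lemma~\ref{lem:decomp} gives a $(k,s)$-regular set $F\subset Y$. By Proposition~\ref{prop:finite}(b) and Lemma~\ref{lem:graph}, for a prevalent $h$ the map $\phi_h$ does not determine $h\circ T^k$. Thus $h$ is not almost surely $k$-predictable, and Lemma~\ref{lem:error} gives \eqref{eq:error}.

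It remains to check that the alternative hypotheses imply those just used. A bi-Lipschitz map preserves the dimension of measures, and its injectivity gives $\Prep_k(T)=\Pi$. If $\mu$ is invariant, then $T^{k-1}\mu=\mu$, and the sets $\Pi\subset\Prep_k(T)\subset T^{-k}\Pi$ have equal measure, so $T^k(\mu|_Y)=\mu|_{X\setminus\Pi}$. If $\mu$ is also ergodic and $\mu(\Pi)>0$, then by Birkhoff's theorem some periodic orbit equidistributes to $\mu$, and hence $\hdim\mu=0$. So in the ergodic case $k<\hdim\mu$ forces $\mu(\Pi)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:cond}}

For rational $s>k$ we use the notation
\[
\begin{array}{lllll}
\ell=k-1,&Y=X,&G=T^{k-1},&\theta(s)=s-k&\quad\text{in case (a)},\\[2pt]
\ell=k,&Y=X\setminus\Prep_k(T),&G=\phi_h\circ T,&\theta(s)=\min\{1,s-k\}&\quad\text{in case (b)}.
\end{array}
\]
In both cases $\mu(Y)=1$. Let $\mF_s$ be the family given by Lemma~\ref{lem:decomp}, and let $Y_s$ be its union. Fix $F\in\mF_s$ and $0<\tau<\theta(s)$. We claim that for a prevalent $h$,
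\begin{equation}\label{eq:claim}
\mE_\tau\big(G(\mu_{h,y}|_F)\big)<\infty\qquad\text{for $\phi_h\mu$-almost every }y.
\end{equation}

For almost every $y\notin V$ we have $\mu_{h,y}(F)=0$, so there is nothing to prove there. For the same reason, $\Lambda_{h,g}(\cdot,t)$ is the Fourier transform of $u_t\,m$, where $m=(\phi_h\mu)|_V$ and $u_t(y)=\int_Fe^{itg}\,d\mu_{h,y}$. Lemma~\ref{lem:plancherel} and Tonelli's theorem give
\begin{equation}\label{eq:identity}
J(h,g)=\int_V\bigg(\int_\R\Big|\int_Fe^{itg}\,d\mu_{h,y}\Big|^2|t|^{\tau-1}dt\bigg)f(y)\,dm(y),
\end{equation}
where $f>0$ does not depend on $g$.

In case (b) take $g=h\circ T^k$. By \eqref{eq:energy}, the bracket in \eqref{eq:identity} equals $c_\tau\mE_\tau(g(\mu_{h,y}|_F))$. This is at least $c_\tau\mE_\tau(G(\mu_{h,y}|_F))$, since $g$ is a coordinate of $G$. In case (a) take $g=g_\beta$ and integrate with respect to $d\gamma(\beta)$. The bracket becomes
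\[
\int_F\int_F\int_\R e^{-t^2\|Gx-Gx'\|^2/2}\,|t|^{\tau-1}dt\,d\mu_{h,y}(x)\,d\mu_{h,y}(x')=c'_\tau\,\mE_\tau\big(G(\mu_{h,y}|_F)\big)
\]
with $c'_\tau>0$. In both cases \eqref{eq:claim} now follows from Proposition~\ref{prop:finite}.

Apply \eqref{eq:claim} to all rational $s>k$, all rational $\tau\in(0,\theta(s))$ and all $F\in\mF_s$. We find that for a prevalent $h$, almost every $y$ and all rational $s>k$, the measure $G(\mu_{h,y}|_{Y_s})$ vanishes on Borel sets of dimension less than $\theta(s)$.

If $s<\lhdim T^\ell\mu$, then $\mu(Y_s)=1$. So for almost every $y$ we have $\mu_{h,y}(Y_s)=1$ and $\lhdim G(\mu_{h,y})\ge\theta(s)$. If $s<\hdim T^\ell\mu$, then $\mu(Y_s)>0$. So on a set of $y$ of positive measure we have $\mu_{h,y}(Y_s)>0$ and $\hdim G(\mu_{h,y})\ge\theta(s)$. Taking $s$ close to the respective dimension of $T^\ell\mu$ gives all four inequalities; when that dimension is at most $k$, they are trivial. \qed

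\end{document}
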